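\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{{\cal F}}
\def\qed{\hfill$\diamondsuit$}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\title{Quenched Limits and $L^1$ Co-boundaries:\\ A Short Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $T$ be an ergodic automorphism of a probability space
$(\Omega,{\cal A},\mu)$, and let $(\F_i)_{i\in\Z}$ be increasing
sub-$\sigma$-fields with $\F_{i+1}=T^{-1}\F_i$. Put $Uf=f\circ T$,
$S_n(f)=Uf+\cdots+U^nf$ and $E^i=E(\,\cdot\,|\F_i)$, so that
$E^iU^j=U^jE^{i-j}$. The centered elements of $L^2(\mu)$ form $L^2_0(\mu)$,
and ${\cal M}$ consists of the martingale differences: the $\F_0$-measurable
$m\in L^2(\mu)$ with $E^{-1}m=0$. Convergence of the laws of a sequence of
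random variables is called {\it annealed}. It is {\it quenched} if, with
probability one, the conditional laws given $\F_0$ converge to the same limit.

Suppose that $f=m+g-Ug\in L^2(\mu)$, with $m\in{\cal M}$ and $g\in L^1(\mu)$.
The co-boundary $g-Ug$ telescopes, so $S_n(f)/\sqrt n$ has an annealed normal
limit. The main theorem of Voln\'y and Woodroofe \cite{VW} says that this limit
need not be quenched. They also prove that Hannan's condition \cite{H73} gives
a quenched limit once the sums are conditionally centered. These are Theorems 2
and 1 of \cite{VW}, and both are proved below under the same numbers.

The purpose of this note is a simpler proof of Theorem \ref{thm:cob}. The whole
example is
$$
   g=-\sum_{j\ge1}\xi_{-j}\big(\xi_{-j}-|j-\xi_{-j}^4|\big)^+,
$$
where the $\xi_i$ are any i.i.d.\ positive integers with a finite third moment
and an infinite fourth moment. The third moment gives both $g\in L^1$ and
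$g-Ug\in L^2$. The fourth moment defeats quenched convergence, by one use of
the Borel--Cantelli Lemma.

The proof in \cite{VW}, which adapts a construction from \cite{DMV}, is the
closest earlier work and the simplest that I know of. It uses infinitely many
independent sequences of signed variables and two sequences of scales tied by a
summability condition. It then needs a block by block computation of
$E^0U^ng$, a Bonferroni estimate to find an isolated pulse, and another
Borel--Cantelli argument to keep the other scales from cancelling that pulse.
None of these steps is needed here. The terms above all have the same sign, so
nothing can cancel, and each $\xi_i$ selects its own scale, so the relevant
events are independent from the start.

The proof of Theorem \ref{thm:cob}, in Section 4, can be read on its own.
Sections 2 and 3 give Theorem \ref{thm:han} and the martingale limit used in
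Corollary \ref{cor:m}. They rest only on the Pointwise Ergodic Theorem,
dominated convergence and the continuity theorem for characteristic functions.
The saving in those two sections is in prerequisites rather than in length.

\section{The Martingale Case}

It costs little to let the martingale differences vary along the sum. The
choice $d_r=m\in{\cal M}$ below is the known quenched limit theorem for
$S_n(m)/\sqrt n$; see \cite{DL} and \cite{VW}.

\begin{prop}\label{prop:mart}
Let $d_0,d_1,\ldots\in{\cal M}$, with $d_r\to m$ w.p.1 and
$D=\sup_r|d_r|\in L^2(\mu)$. Then
$Z_n=n^{-1/2}\sum_{j=1}^nU^jd_{n-j}$ has the quenched limit
${\rm Normal}[0,\Vert m\Vert_2^2]$.
\end{prop}

{\it Proof}. Fix $t\in\R$, and put $c=\exp(-t^2\Vert m\Vert_2^2/2)$,
$v=E^{-1}(m^2)$,
$$
   z_{n,j}=\exp(itU^jd_{n-j}/\sqrt n),\qquad q_{n,j}=E^{j-1}z_{n,j},\qquad
   Q_{n,j}=q_{n,1}\cdots q_{n,j}.
$$
The first step is to show that $Q_{n,n}\to c$ w.p.1. Since $E^{-1}d_r=0$,
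\begin{align*}
   e_{n,r}&:=n\big|E^{-1}e^{itd_r/\sqrt n}-e^{-t^2v/2n}\big|\\
   &\;=\Big|E^{-1}\big[n\big(e^{itd_r/\sqrt n}-1-itd_r/\sqrt n\big)\big]
      +n\big(1-e^{-t^2v/2n}\big)\Big|.
\end{align*}
The square bracket is bounded in modulus by $t^2D^2/2$ and tends to
$-t^2m^2/2$ as $n,r\to\infty$. The last term lies in $[0,t^2v/2]$ and tends to
$t^2v/2$. Hence $w_K=\sup_{n>r\ge K}e_{n,r}$ is at most $t^2E^{-1}(D^2)$, and
$Ew_K\to0$ by dominated convergence. For numbers in the unit disc,
$|\prod a_j-\prod b_j|\le\sum|a_j-b_j|$. So, for $n>K$,
$$
   \big|Q_{n,n}-e^{-t^2S_n(v)/2n}\big|\le\frac1n\sum_{j=1}^nU^je_{n,n-j}
   \le\frac{S_n(w_K)}n+\frac{S_n(w_0)-S_{n-K}(w_0)}n .
$$
By the Ergodic Theorem the right side tends to $Ew_K$ and $S_n(v)/n$ tends to
$\Vert m\Vert_2^2$, w.p.1. Letting $K\to\infty$ gives $Q_{n,n}\to c$ w.p.1.

Next, let $W_n$ be the product of $z_{n,j}/q_{n,j}$ over those $j\le n$ for
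which $|Q_{n,j}|\ge c/2$. These $j$ form an initial segment, so
$|W_n|\le2/c$. Whether $j$ is included is determined by $\F_{j-1}$, so
successive conditioning gives $E^0W_n=1$. By the first step, w.p.1,
$W_n=e^{itZ_n}/Q_{n,n}$ for all large $n$. Thus $e^{itZ_n}-cW_n$ is bounded by
$3$ and tends to $0$ w.p.1, and conditional dominated convergence gives
$E^0e^{itZ_n}\to c$ w.p.1.

By Fubini's Theorem, for almost every $\omega$ the conditional characteristic
functions converge to the normal one at Lebesgue almost every $t$. That is
enough for the continuity theorem: tightness uses only their integrals near
$0$, and continuous functions that agree almost everywhere are equal. \qed

\medskip
Both devices are classical. The splitting at $n-K$ is the proof of Maker's
theorem \cite{M40}, also used in \cite{VW}. Division by a stopped product of
conditional characteristic functions comes from the principle of conditioning;
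see \cite{J86}.

\section{Hannan's Theorem}

Let $P_i=E^i-E^{i-1}$, so that $P_iU^j=U^jP_{i-j}$. Hannan's condition is the
summability assumed in the next statement. The hypothesis
$E(f|\F_{-\infty})=0$, which usually accompanies it, is not needed after
conditional centering.

\begin{thm}\label{thm:han}
Let $f\in L^2_0(\mu)$ be $\F_0$-measurable, with
$\sum_{i\le0}\Vert P_if\Vert_2<\infty$, and let $m=\sum_{i\ge0}P_0U^if$. Then
$\{S_n(f)-E^0S_n(f)\}/\sqrt n$ has the quenched limit
${\rm Normal}[0,\Vert m\Vert_2^2]$.
\end{thm}

{\it Proof}. Since $\Vert P_0U^if\Vert_2=\Vert P_{-i}f\Vert_2$, the function
$\sum_{i\ge0}|P_0U^if|$ is in $L^2(\mu)$. So the partial sums
$d_r=\sum_{i=0}^rP_0U^if$ satisfy the hypotheses of Proposition
\ref{prop:mart}. It remains to note that
$$
   S_n(f)-E^0S_n(f)=\sum_{k=1}^n\sum_{j=1}^kP_jU^kf
   =\sum_{j=1}^nU^j\sum_{k=j}^nP_0U^{k-j}f=\sum_{j=1}^nU^jd_{n-j}.
$$
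\qed

This decomposition is the one in \cite{VW}, where it is combined with the
McLeish--Lachout central limit theorem and the Maximal Ergodic Theorem. Cuny
and Peligrad \cite{CP} found the result independently, and Cuny and Voln\'y
\cite{CV} extended it to an invariance principle.

\section{Co-boundaries}

As in \cite{VW}, the example is adapted to the natural filtration of an i.i.d.\
sequence. Part (b) is stated there with the lower bound $1$ in place of
$\infty$.

\begin{thm}\label{thm:cob}
There are a Bernoulli shift, with its natural filtration, and
$\F_0$-measurable functions $f\in L_0^2(\mu)$ and $g\in L^1(\mu)$ such that

\smallskip
(a) $f=g-Ug$;

\smallskip
(b) $\limsup_{n\to\infty}E^0[S_n(f)]/\sqrt n=\infty$ w.p.1.
\end{thm}

{\it Proof}. Let $\xi_i=U^i\xi$, $i\in\Z$, be the coordinates of an i.i.d.\
sequence of positive integers with
\begin{equation}\label{eq:mom}
   E\xi^3<\infty=E\xi^4;
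\end{equation}
for instance, $\mu\{\xi=x\}$ may be proportional to $x^{-5}$. Let
$\F_i=\sigma\{\xi_k:k\le i\}$. For integers $x\ge1$ and $j$, put
$$
   \phi_j(x)=x\big(x-|j-x^4|\big)^+ .
$$
As a function of $j$, this is a triangle centered at $x^4$, with half-width
$x$, slopes $\pm x$ and height $x^2$. It vanishes for $j\le0$, and
\begin{equation}\label{eq:tri}
   \sum_j\phi_j(x)=x^3,\qquad \sum_j[\phi_{j+1}(x)-\phi_j(x)]^2=2x^3 .
\end{equation}
Let $h=\sum_j\phi_j(\xi_{-j})$, $g=-h$ and $f=Uh-h$, so that (a) holds. By
(\ref{eq:tri}), $Eh=E\xi^3<\infty$. Hence $g\in L^1(\mu)$ and $Ef=0$. Also,
\begin{equation}\label{eq:shift}
   U^nh=\sum_{j\in\Z}\phi_{n+j}(\xi_{-j}).
\end{equation}
So $f=\sum_{j\ge0}(\phi_{j+1}-\phi_j)(\xi_{-j})$ is $\F_0$-measurable, like
$g$. The terms of this series are independent, and by (\ref{eq:tri}) their
variances add up to at most $2E\xi^3$. Thus $f\in L^2_0(\mu)$.

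For (b), let $V_n=\sum_{j\ge0}\phi_{n+j}(\xi_{-j})$ be the part of
(\ref{eq:shift}) that is known at time $0$. Then $V_n\le U^nh<\infty$ w.p.1,
and $V_1=Uh$, so
\begin{equation}\label{eq:low}
   S_n(f)=U^{n+1}h-Uh\ge V_{n+1}-V_1 .
\end{equation}
The right side is $\F_0$-measurable, so it is also a lower bound for
$E^0[S_n(f)]$. Since each $V_n$ is finite, it is enough to prove that
\begin{equation}\label{eq:sup}
   \sup_{n\ge1}V_n/\sqrt n=\infty\quad\text{w.p.1}.
\end{equation}
Fix $0<\epsilon<1$. The events
$B_j=\{1\le\xi_{-j}^4-j\le\epsilon\xi_{-j}^4\}$, $j\ge0$, are independent, and
$$
   \sum_{j\ge0}\mu(B_j)=E\,\#\{j\ge0:1\le\xi^4-j\le\epsilon\xi^4\}
   =E\lfloor\epsilon\xi^4\rfloor=\infty .
$$
By the Borel--Cantelli Lemma, w.p.1 some $B_j$ occurs. For that $j$ and
$n=\xi_{-j}^4-j\ge1$,
$$
   V_n\ge\phi_{n+j}(\xi_{-j})=\xi_{-j}^2\ge\sqrt{n/\epsilon}.
$$
Taking $\epsilon=1/2,1/3,\ldots$ proves (\ref{eq:sup}). \qed

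\medskip
The two corollaries drawn in \cite{VW} hold for this example too. In the first,
$m=\xi-E\xi$ gives a non-degenerate limit.

\begin{cor}\label{cor:m}
For every $m\in{\cal M}$, $S_n(m+f)/\sqrt n$ has the annealed limit
${\rm Normal}[0,\Vert m\Vert_2^2]$. With probability one its conditional laws
given $\F_0$ are not tight, so the limit is not quenched.
\end{cor}

{\it Proof}. By Proposition \ref{prop:mart}, $S_n(m)/\sqrt n$ has this limit in
the quenched sense, and hence in the annealed sense. Since
$\Vert S_n(f)\Vert_1\le2Eh$, the first assertion follows. Let
$F_n(\omega;\cdot)$ and $G_n(\omega;\cdot)$ be the conditional distribution
functions of $S_n(m)/\sqrt n$ and $S_n(m+f)/\sqrt n$. For almost every
$\omega$, the $F_n(\omega;\cdot)$ are tight and, by (\ref{eq:low}),
$$
   G_n(\omega;z)\le
   F_n\Big(\omega;\,z-\frac{V_{n+1}(\omega)-V_1(\omega)}{\sqrt n}\Big).
$$
So (\ref{eq:sup}) gives $\liminf_nG_n(\omega;z)=0$ for every $z$. \qed

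\medskip
Heyde's condition \cite{H75} asks that $m=\sum_{i\in\Z}P_0U^if$ converge in
$L^2(\mu)$ and that $\Vert S_n(f)\Vert_2^2/n\to\Vert m\Vert_2^2$. A suitable
law for $\xi$ shows that it, too, is insufficient for a quenched limit.

\begin{cor}\label{cor:heyde}
Let $\mu\{\xi=x\}=C/(x^5\log x)$ for $x\ge2$, where $C$ is the normalizing
constant. Then (\ref{eq:mom}) holds, and $f$ satisfies Heyde's condition with
$m=0$.
\end{cor}

{\it Proof}. Condition (\ref{eq:mom}) holds because $\sum1/(x^2\log x)$
converges and $\sum1/(x\log x)$ diverges. By (\ref{eq:shift}),
\begin{equation}\label{eq:diff}
   \sum_{i=0}^{n-1}U^if=U^nh-h=\sum_{j\in\Z}(\phi_{n+j}-\phi_j)(\xi_{-j}),
\end{equation}
a series of independent terms that converges in $L^1(\mu)$. Now $P_0U^if=0$
for $i<0$, and applying $P_0$ to (\ref{eq:diff}) leaves
$\phi_n(\xi)-E\phi_n(\xi)$. The intervals $(x^4-x,x^4+x)$ are disjoint, so
$\phi_n(x)\ne0$ for at most one $x$. If there is such an $x$ and $n\ge2$, then
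$x>(n/2)^{1/4}$ and $E\phi_n(\xi)^2\le x^4\mu\{\xi=x\}=C/\log x$. Hence
$\sum_iP_0U^if$ converges to $0$ in $L^2(\mu)$.

Finally, $|\phi_{n+j}(x)-\phi_j(x)|\le x\min(x,n)$, and this difference is
non-zero for at most $4x$ values of $j$. Adding the variances in
(\ref{eq:diff}) gives
$$
   \Vert S_n(f)\Vert_2^2\le4E\big[\xi^3\min(\xi,n)^2\big]
   =\sum_{2\le x\le n}\frac{4C}{\log x}+n^2\sum_{x>n}\frac{4C}{x^2\log x}=o(n).
$$
\qed

The idea of a rare triangular pulse, determined long before it arrives, is
taken from \cite{VW}, whose authors credit \cite{DMV} for their method. The
contribution here is to make the pulses positive and to let one heavy-tailed
variable set the height, width and delay of each. Co-boundaries with
$g\in L^1$ and $g-Ug\in L^2$ that violate the invariance principle appear in
\cite{VS} and \cite{G}; those results concern the paths of the sums rather than
their conditional laws. Positive triangles, placed on a sequence of Rokhlin
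towers, are used in \cite{LMV} for a counterexample on random fields.

\end{document}
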